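\documentclass{amsart}

\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\eps}{\epsilon}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of the bumpy metrics theorem]{A Short Proof of the Bumpy Metrics Theorem for Minimal Submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of White's theorem that, for a generic $C^k$ metric ($3\le k\le\infty$) invariant under a finite group, no closed, immersed minimal submanifold has a nontrivial Jacobi field. The proof uses the pigeonhole principle in place of Banach manifolds and the Sard--Smale theorem, and it needs neither covering spaces nor unique continuation.
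\end{abstract}

\maketitle

\section{Introduction}

The bumpy metrics theorem says that, for a generic Riemannian metric, no closed minimal submanifold carries a nontrivial Jacobi field. White~\cite{Whi91} proved it for embedded submanifolds and $C^k$ metrics. (For closed geodesics it goes back to Abraham~\cite{Abr} and Anosov~\cite{Ano}.) In~\cite{Whi17} he extended it in three directions:
\begin{enumerate}
\item The metric may be $C^\infty$.
\item The submanifold may be immersed, and in particular multiply covered.
\item The metric may be constrained to be invariant under a finite group, with no invariance asked of the submanifold or of the Jacobi field.
\end{enumerate}
This paper proves the theorem in that generality by one direct argument.

The proof in~\cite{Whi17} rests on the Sard--Smale theorem~\cite{Sma} and on the structure theorem of~\cite{Whi91}. The latter makes the pairs (metric, almost embedded minimal submanifold) into a Banach manifold with a Fredholm projection to the space of metrics. A general immersion is then shown, by unique continuation, to cover an almost embedded one. The coverings of each degree are finite in number by a theorem of Hall, and they are made nondegenerate by perturbing eigenvalues. Smooth metrics require a further step. Later variants, such as~\cite{Wan} and~\cite{JZ}, follow the same route.

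We use none of those results. From elliptic theory we need only the interior $W^{2,p}$ estimate for a scalar equation and the fact that Jacobi fields form a finite-dimensional space. All values of $k$ are treated at once.

The idea is to count dimensions. At a degenerate minimal immersion, conformal changes of the metric detect some number $r\ge0$ of independent Jacobi fields. We take $r$ conformal factors that detect them, and these give $r$ coordinates on nearby immersions. We take one more factor that keeps the immersion minimal but increases its second variation. If the bad metrics were dense in this $(r+1)$-parameter family, the pigeonhole principle would give two degenerate immersions whose $r$ coordinates are much closer together than their metrics. Subtracting the equations they satisfy and passing to the limit shows that this is impossible.

Multiple covers and symmetries cause one difficulty: a Jacobi field may pull coincident sheets apart in such a way that no conformal factor detects it. We keep such fields out of the limit by comparing only immersions in which those sheets still coincide. This is harmless, because countably many conditions suffice to record which sheets coincide.

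Several of the ideas are borrowed. The extra conformal factor is the perturbation in~\cite[Lemma~2.6]{Whi17}, and the introduction to that paper mentions stratifying the space of immersed solutions as a possible approach. The closest work in method is that of Li and Wang~\cite{LW} and of Carlotto, Li and Wang~\cite{CLW} on singular minimal submanifolds. They avoid Banach manifolds by covering the solutions with countably many pieces, slicing the metrics into finite-dimensional families, and taking limits of normalized differences of solutions. Adding a kernel element to the unknowns is a standard device, and the use of only the easy case of Sard's theorem in transversality arguments appears in Bernard and Mandorino~\cite{BM}, who credit it to Gromov. What is added here is the treatment of coincident sheets (Definition~\ref{def-S} and Lemma~\ref{test-lemma}), and the observation that a single count, $r+1$ against $r$, then proves the whole theorem.

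\section{The main theorem}

\begin{theorem}[White]\label{main-theorem}
Let $G$ be a finite group of diffeomorphisms of a smooth manifold $N$, let $3\le k\le\infty$, and let $\Gamma$ be the space of $G$-invariant $C^k$ Riemannian metrics on $N$. The metrics for which some closed, immersed minimal submanifold has a nontrivial Jacobi field form a meager subset of $\Gamma$.
\end{theorem}

As usual, manifolds are second countable and submanifolds have positive dimension. If $N$ is not compact, $\Gamma$ may carry either the compact-open or the Whitney $C^k$ topology. We use only two properties of $\Gamma$:
\begin{enumerate}
\item[(a)] Its topology is at least as fine as that of $C^3$ convergence on compact sets.
\item[(b)] If $\gamma\in\Gamma$ and $\psi_0,\dots,\psi_r$ are smooth, compactly supported, $G$-invariant functions, then $s\mapsto(1+\sum_j s^j\psi_j)\gamma$ maps a neighborhood of $0\in\RR^{r+1}$ continuously into $\Gamma$.
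\end{enumerate}

We begin with the usual reduction to graphs. A \emph{chart} is a smooth local diffeomorphism $\Phi:V\to N$, where $V$ is a smooth vector bundle over a closed $m$-manifold $\Sigma$. A section $u$ of $V$ gives an immersion $f_u=\Phi\circ u$. Every $C^2$ immersion $\Sigma\to N$ is a reparametrization of some $f_u$, with $u$ of class $C^2$, in some chart. (Approximate it in $C^2$ by smooth immersions and use their normal exponential maps, which are local diffeomorphisms on disk bundles of a uniform radius.) The immersions represented in a given chart form an open subset of the second countable space $C^2(\Sigma,N)$, and there are countably many $\Sigma$ up to diffeomorphism. Thus countably many charts represent all closed immersed submanifolds, and \emph{we fix one chart from now on}.

Let $X$ be the Banach space of $C^1$ sections of $V$, and let $A_\gamma(u)$ be the area of $f_u$ in the metric $\gamma$. Since $\gamma$ is $C^3$, so is the function $A_\gamma:X\to\RR$. We regard its derivatives $A'_\gamma(u)$, $A''_\gamma(u)$, $A'''_\gamma(u)$ as symmetric multilinear forms on $X$. The immersion $f_u$ is minimal if and only if $A_\gamma'(u)=0$. In that case, taking the normal part of $D\Phi(w)$ identifies
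\[
   K=\{w\in X: A''_\gamma(u)(w,\cdot)=0\}
\]
with the space of Jacobi fields. In particular, $K$ is finite-dimensional.

\begin{definition}\label{def-S}
Let $\Ss$ be the set of triples $(\gamma,u,v)$, where $\gamma\in\Gamma$, $u$ is a $C^2$ section, $v\in X\setminus\{0\}$, and
\[
   A_\gamma'(u)=0,\qquad A''_\gamma(u)(v,\cdot)=0 .
\]
Let $\pi(\gamma,u,v)=\gamma$ and $M_u=\bigcup_{g\in G}g(f_u(\Sigma))$. Fix countable bases for the topologies of $N$ and $\Sigma$, and call their members \emph{basic}. For basic sets $U\subset N$ and $O\subset\Sigma$, let
\[
   \Ss(U,O)=\{(\gamma,u,v)\in\Ss: M_u\cap U\subset f_u(O)\}.
\]
Give $\Ss$ the coarsest topology in which every $\Ss(U,O)$ is open and in which $\gamma$, $u$ and $v$ vary continuously in $C^3_{\rm loc}$, $C^2$ and $C^1$, respectively.
\end{definition}

We must show that $\pi(\Ss)$ is meager. Since $\Ss$ is second countable, it suffices to show that \emph{each point of $\Ss$ has a neighborhood whose image under $\pi$ is nowhere dense in $\Gamma$}.

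Fix a point $(\gamma,u,v)\in\Ss$. Write $f=f_u$ and $M=M_u$, and let $\mu$ be the area measure on $\Sigma$ induced by $f$ and $\gamma$. Norms of metrics and of functions on $N$ will be taken on a fixed compact neighborhood of $M$. Let $\FF$ be the space of compactly supported, $G$-invariant $C^2$ functions on $N$. For $\phi\in\FF$ and $\xi\in X$, let
\[
   I_\phi(\xi)=\frac{d}{dt}\Big|_{t=0}A_{(1+t\phi)\gamma}(\xi)
   =\frac m2\int_\Sigma (\phi\circ f_\xi)\,d\mu_\xi ,
\]
where $\mu_\xi$ is the area measure induced by $f_\xi$ and $\gamma$. We abbreviate $A''_\gamma(u)$, $A'''_\gamma(u)$, $I_\phi'(u)$, $I_\phi''(u)$ to $A''$, $A'''$, $I'_\phi$, $I''_\phi$. By a \emph{pair of sequences} we mean two sequences
\[
   (\gamma_i,u_i,v_i)\quad\text{and}\quad(\tilde\gamma_i,\tilde u_i,\tilde v_i)
\]
that both converge to $(\gamma,u,v)$ in $\Ss$.

The first lemma finds places where $M$ is a single sheet.

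\begin{lemma}\label{sheet-lemma}
Let $O\subset\Sigma$ and $\Omega\subset N$ be nonempty open sets with $f(O)\subset\Omega$. Then there is a basic set $U\subset\Omega$ such that $\emptyset\ne M\cap U\subset f(O)$.
\end{lemma}

\begin{proof}
The set $M$ is a finite union of compact sets $D_j$, each lying in an embedded $m$-dimensional $C^2$ submanifold $E_j$ of $N$. Start with $U=\Omega$. For each $j$ in turn, we shrink $U$ so that $D_j\cap U\subset f(O)$, while keeping $U\cap f(O)$ nonempty.

If $U\cap f(O)\not\subset D_j$, replace $U$ by $U\setminus D_j$. Otherwise $f$ immerses $O\cap f^{-1}(U)$ into $E_j$, which has the same dimension. Its image $U\cap f(O)$ is therefore open in $E_j$, so it equals $U'\cap E_j$ for some open $U'\subset U$. Replace $U$ by $U'$.

At the end, shrink $U$ to a basic neighborhood of a point of $U\cap f(O)$.
\end{proof}

The next lemma supplies the conformal factors.

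\begin{lemma}\label{test-lemma}
Let $w\in X\setminus\{0\}$.
\begin{enumerate}
\item There is a $\phi\in\FF$ such that $I'_\phi=0$ and $I''_\phi(w,w)>0$.
\item If $(\tilde u_i-u_i)/t_i\to w$ in $X$ for some pair of sequences and some $t_i>0$, then there is a $\psi\in\FF$ such that $I'_\psi(w)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $x_0$ with $w(x_0)\ne0$, and trivialize $V$ near $x_0$ so that the first component $w^1(x_0)$ is positive. Now $\Phi$ maps some neighborhood $\Omega'$ of $u(x_0)$ diffeomorphically onto an open set $\Omega\subset N$. This gives coordinates $(a,b)$ on $\Omega$, with $a$ in the base and $b$ in the fiber. Choose a basic set $O\ni x_0$ such that $u(\overline O)\subset\Omega'$ and $w^1>0$ on $O$. Then $f_\xi(a)=(a,\xi(a))$ for all $a\in O$ and all sections $\xi$ close to $u$.

Let $U$ be given by Lemma~\ref{sheet-lemma}. The $C^2$ function
\[
   \rho(a,b)=b^1-u^1(a)
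\]
vanishes on $M\cap U$. Choose a smooth $\chi\ge0$, compactly supported in $U$, that is positive somewhere on $f(O)$, and let
\[
   \psi=\sum_{g\in G}(\chi\rho)\circ g,\qquad \phi=\sum_{g\in G}(\chi\rho^2)\circ g .
\]
For $g\in G$ and $x\in\Sigma$ with $g(f(x))\in U$, let
\[
   \sigma_g(x)=\frac{d}{dt}\Big|_{t=0}\rho\big(g(f_{u+tw}(x))\big).
\]
Since $\psi$, $\phi$ and $D\phi$ vanish on $M$, derivatives of the area element contribute nothing to $I'_\psi$, $I'_\phi$ or $I''_\phi$. Thus $I'_\phi=0$, and
\[
   I''_\phi(w,w)=m\sum_{g}\int(\chi\circ g\circ f)\,\sigma_g^2\,d\mu,
   \qquad
   I'_\psi(w)=\frac m2\sum_{g}\int(\chi\circ g\circ f)\,\sigma_g\,d\mu .
\]
For $x\in O\cap f^{-1}(U)$ we have $\sigma_{\rm id}(x)=w^1(x)>0$. This proves (1).

To prove (2), it is enough to show that $\sigma_g(x)>0$ whenever the point $p=g(f(x))$ is in $U$. The points $p_i=g(f_{u_i}(x))$ and $\tilde p_i=g(f_{\tilde u_i}(x))$ converge to $p$. Since $(\gamma,u,v)$ lies in the open set $\Ss(U,O)$, so do both sequences for large $i$. Hence
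\[
   p=(y,u(y)),\qquad p_i=(y_i,u_i(y_i)),\qquad \tilde p_i=(\tilde y_i,\tilde u_i(\tilde y_i))
\]
for some $y,y_i,\tilde y_i\in O$, and $\tilde y_i\to y$. The functions $\rho_i(a,b)=b^1-u_i^1(a)$ converge to $\rho$ in $C^1$ near $p$, and
\[
   \frac{\rho_i(\tilde p_i)-\rho_i(p_i)}{t_i}=\frac{\tilde u^1_i(\tilde y_i)-u^1_i(\tilde y_i)}{t_i}.
\]
Letting $i\to\infty$, and applying the mean value theorem on the left, gives $\sigma_g(x)=w^1(y)>0$.
\end{proof}

\begin{remark}
Assertion (2) is the reason for making the sets $\Ss(U,O)$ open. For example, if $f$ is a double cover and $w$ corresponds to a normal field that is odd under the deck transformation, then $I'_\psi(w)=0$ for every $\psi$. By (2), such a $w$ cannot arise from a pair of sequences.
\end{remark}

Next we linearize the two equations that define $\Ss$.

\begin{lemma}\label{limit-lemma}
Suppose that, for some pair of sequences and some $t_i>0$, the sections $w_i=(\tilde u_i-u_i)/t_i$ are bounded in $X$ and $(\tilde\gamma_i-\gamma_i)/t_i\to\phi\gamma$ in $C^2$, where $\phi\in\FF$. Then a subsequence of the $w_i$ converges in $X$ to a limit $w$, and
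\begin{align}
   A''(w,\cdot)+I'_\phi&=0,\label{first}\\
   A'''(w,v,v)+I''_\phi(v,v)&=0.\label{second}
\end{align}
\end{lemma}

\begin{proof}
In a local trivialization, the minimal surface system for $u_i$ has the form $h_i^{\alpha\beta}\partial_\alpha\partial_\beta u_i=F_i$. Here $(h_i^{\alpha\beta})$ is the inverse of the induced metric, and $h_i^{\alpha\beta}$ and $F_i$ are fixed smooth functions of $x$, $u_i$, $Du_i$ and the $1$-jet of $\gamma_i$ at $f_{u_i}(x)$. Subtracting this from the system for $\tilde u_i$ gives
\[
   \tilde h_i^{\alpha\beta}\partial_\alpha\partial_\beta w_i
   =\frac{\tilde F_i-F_i}{t_i}-\frac{\tilde h_i^{\alpha\beta}-h_i^{\alpha\beta}}{t_i}\,\partial_\alpha\partial_\beta u_i .
\]
The right side is uniformly bounded, and the coefficients $\tilde h_i^{\alpha\beta}$ are uniformly elliptic and equicontinuous. For such coefficients, balls $B'\Subset B$, and $1<q<\infty$, scalar functions $\eta$ satisfy
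\[
   \|\eta\|_{W^{2,q}(B')}\le C\big(\|\eta\|_{L^q(B)}+\|\tilde h_i^{\alpha\beta}\partial_\alpha\partial_\beta\eta\|_{L^q(B)}\big)
\]
with $C$ independent of $i$ \cite[Theorem~9.11]{GT}. Applying this to each component, we see that $w_i$ is bounded in $W^{2,q}$. For $q>m$ that space embeds compactly in $C^1$, so we may assume that $w_i\to w$ in $X$.

Write $J$ for the $2$-jet of a metric in local coordinates. For $j=1,2$, the $j$th derivative $A^{(j)}_\gamma(u)$ is an integral whose coefficients are smooth functions of $x$, $u$, $Du$ and $J\gamma\circ f_u$. Since $\gamma_i\to\gamma$ in $C^3$,
\begin{align*}
   \frac{J\tilde\gamma_i\circ f_{\tilde u_i}-J\gamma_i\circ f_{u_i}}{t_i}
   &=J\Big(\frac{\tilde\gamma_i-\gamma_i}{t_i}\Big)\circ f_{\tilde u_i}
     +\frac{J\gamma_i\circ f_{\tilde u_i}-J\gamma_i\circ f_{u_i}}{t_i}\\
   &\longrightarrow J(\phi\gamma)\circ f+\frac{d}{dt}\Big|_{t=0}J\gamma\circ f_{u+tw}
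\end{align*}
uniformly. By the mean value theorem, applied to those coefficients,
\[
   \frac{A^{(j)}_{\tilde\gamma_i}(\tilde u_i)-A^{(j)}_{\gamma_i}(u_i)}{t_i}
   \longrightarrow A_\gamma^{(j+1)}(u)(w,\dots)+I_\phi^{(j)}(u)
\]
in the norm of $j$-linear forms on $X$.

For $j=1$ the left side is zero, which gives~\eqref{first}. For $j=2$ the left side vanishes on $(v_i,\tilde v_i)$, because $v_i$ is in the kernel of one of the two symmetric forms and $\tilde v_i$ is in the kernel of the other. Since $v_i$ and $\tilde v_i$ both converge to $v$, this gives~\eqref{second}.
\end{proof}

The last lemma is the dimension count. Given $\phi_0,\dots,\phi_r\in\FF$ and $s\in\RR^{r+1}$, we write $s\cdot\vec\phi=\sum_j s^j\phi_j$.

\begin{lemma}\label{pigeonhole-lemma}
Suppose that no neighborhood of $(\gamma,u,v)$ has nowhere dense image under $\pi$. Let $\phi_0,\dots,\phi_r\in\FF$, and let $P:X\to\RR^r$ be a bounded linear map. Then there are a pair of sequences and nonzero vectors $s_i\in\RR^{r+1}$ such that
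\[
   \|\tilde\gamma_i-\gamma_i-(s_i\cdot\vec\phi)\gamma\|_{C^2}+|P(\tilde u_i-u_i)|=o(|s_i|).
\]
\end{lemma}

\begin{proof}
Let $\Ss_1\supset\Ss_2\supset\cdots$ be a neighborhood base at $(\gamma,u,v)$, with the second entries of the triples in $\Ss_1$ bounded in $X$. The closure of $\pi(\Ss_i)$ in $\Gamma$ has nonempty interior, and that interior contains a metric $\gamma_i^*\in\pi(\Ss_i)$. Then $\gamma_i^*\to\gamma$ in $C^3_{\rm loc}$. By mollifying and averaging over $G$, choose smooth functions $\psi_{ij}\in\FF$ that converge to $\phi_j$ in $C^2$ as $i\to\infty$.

Fix $i$. By (b), there is a $\delta>0$ such that $(1+s\cdot\vec\psi_i)\gamma_i^*$ lies in the closure of $\pi(\Ss_i)$ for all $s\in[0,\delta]^{r+1}$. Let $L$ be a large integer and let $\eps=\delta/(iL)$. For each of the $L^{r+1}$ points $s$ of the grid $(\delta/L)\{1,\dots,L\}^{r+1}$, use (a) to choose a triple in $\Ss_i$ whose metric is within $\eps$ of $(1+s\cdot\vec\psi_i)\gamma_i^*$ in $C^2$.

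Apply $P$ to the second entries of these triples. The values lie in a fixed bounded subset of $\RR^r$, which can be covered by at most $CL^r$ sets of diameter at most $\eps$, with $C$ independent of $L$. If $L>C$, then two different grid points $s$ and $\tilde s$ give values in the same set. Call their triples $(\gamma_i,u_i,v_i)$ and $(\tilde\gamma_i,\tilde u_i,\tilde v_i)$, and let $s_i=\tilde s-s$. Then $|s_i|\ge\delta/L=i\eps$, so
\[
   \|\tilde\gamma_i-\gamma_i-(s_i\cdot\vec\psi_i)\gamma_i^*\|_{C^2}+|P(\tilde u_i-u_i)|\le3\eps\le 3|s_i|/i .
\]
The lemma follows, since $\psi_{ij}\gamma_i^*\to\phi_j\gamma$ in $C^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-theorem}]
Suppose that no neighborhood of $(\gamma,u,v)$ has nowhere dense image under $\pi$. By Lemma~\ref{test-lemma}(1), there is a $\phi_0\in\FF$ with
\[
   I'_{\phi_0}=0,\qquad I''_{\phi_0}(v,v)>0 .
\]
The restrictions $I'_\phi|_K$, for $\phi\in\FF$, form a subspace of the finite-dimensional space $K^*$. Choose $\phi_1,\dots,\phi_r\in\FF$ (possibly $r=0$) such that the $I'_{\phi_j}|_K$ are a basis of that subspace, and let $P=(I'_{\phi_1},\dots,I'_{\phi_r})$.

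Take the sequences given by Lemma~\ref{pigeonhole-lemma}, and let
\[
   t_i=|s_i|+\|\tilde u_i-u_i\|_X .
\]
After passing to a subsequence, $s_i/t_i$ converges to some $s\in\RR^{r+1}$, and Lemma~\ref{limit-lemma} applies with $\phi=s\cdot\vec\phi$. The resulting limit $w$ satisfies \eqref{first}, \eqref{second}, and
\[
   Pw=0,\qquad |s|+\|w\|_X=1 .
\]

Restricting~\eqref{first} to $K$ gives $\sum_{j\ge1}s^jI'_{\phi_j}|_K=0$, so $s^1=\dots=s^r=0$. Thus $I'_\phi=0$, and~\eqref{first} says that $w\in K$. Since $Pw=0$, it follows that $I'_\psi(w)=0$ for every $\psi\in\FF$. Hence $w=0$ by Lemma~\ref{test-lemma}(2). Now~\eqref{second} reads $s^0I''_{\phi_0}(v,v)=0$, so $s^0=0$. This contradicts $|s|+\|w\|_X=1$.
\end{proof}

\begin{remark}
Treating $k=\infty$ directly avoids a delicate point. Theorem~2.10(1) in the March 2015 arXiv version of~\cite{Whi17} asserts that an open dense set of $C^k$ metrics contains a dense set of $C^\infty$ metrics. This is not correct as stated. On a closed manifold, the $C^k$ closure of a small $C^{k+1}$ ball is compact, hence nowhere dense, yet it contains a nonempty $C^\infty$-open set. One can instead pass to $C^\infty$ by using all finite $k$ together, as is done for geodesic nets in~\cite[Section~6]{Sta}.
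\end{remark}

\section{Generalizations}

The same argument gives the two extensions in~\cite[Section~3]{Whi17}.

\subsection*{Conformal classes}
The $G$-invariant $C^k$ metrics conformal to a given one have properties (a) and (b). Thus Theorem~\ref{main-theorem} holds with $\Gamma$ replaced by that class.

\subsection*{Partially fixed metrics}
Let $W\subset N$ be a $G$-invariant open set, let $\gamma_0\in\Gamma$, and let $j\le k$. Let $\Gamma^*$ consist of the metrics in $\Gamma$ that agree with $\gamma_0$ to order $j$ on $N\setminus W$.

\begin{theorem}
For a generic metric in $\Gamma^*$, a closed, immersed minimal submanifold all of whose components meet $W$ has no nontrivial Jacobi field. The same is true for a generic metric in $\Gamma^*$ conformal to $\gamma_0$.
\end{theorem}

\begin{proof}
Keep in $\Ss$ only the triples for which $f_u$ maps some point of each component of $\Sigma$ into $W$. Keep in $\FF$ only the functions with compact support in $W$. Property (b) holds for the smooth functions in $\FF$.

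Lemma~\ref{test-lemma} was applied only to elements $w$ of $K$. Here, and only here, we use unique continuation: a Jacobi field on a connected minimal submanifold that vanishes on a nonempty open set vanishes identically. It shows that a nonzero $w\in K$ is nonzero at some $x_0\in f^{-1}(W)$. We may therefore take $\Omega\subset W$ in the proof of that lemma. The rest of the argument is unchanged.
\end{proof}

\section{An open problem}

White~\cite[Section~4]{Whi17} conjectures an analog of Theorem~\ref{main-theorem} in which the metric is fixed and a $G$-invariant boundary varies. Our argument does not settle it. Lemma~\ref{test-lemma} places the perturbation where the translates of the submanifold form a single sheet. A variation of the boundary acts where all the translates meet, and they may meet there at different angles.

\end{document}
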